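# How does a large holographic Wilson loop depend on its shape?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical string action of a large Wilson loop of general shape in a confining background. The loop need not be planar or symmetric, and the results concern the global minimum of the action. After the area and perimeter terms comes a constant proportional to the total geodesic curvature of the loop on its least-area spanning surface. For a class of loops that includes all smooth planar ones we also obtain the complete $1/L$ term. All coefficients are explicit integrals of the metric. For the infinite strip we replace the known bound on the exponential correction by its exact asymptotics. The coefficients are evaluated for the duals of pure YM theory.

## 1. Introduction

In the string/gauge correspondence the Wilson loop is given classically by the least action of a string that ends on it [1], and an area law appears when the warp factor is bounded away from zero [2]. Kinar, Schreiber and Sonnenschein [3] made this a theorem, which is the main general result of the lectures [4]. They consider the infinite strip, with Lagrangian $\sqrt{f^2+g^2r'^2}$, where $f=f(0)+a_kr^k+\dots$ and $g=b_jr^j+\dots$. For $f(0)>0$ they find $E=f(0)L-2\kappa$, up to a power correction if $k>2(j+1)$ and up to $O((\log L)^\beta e^{-\alpha L})$ if $k=2(j+1)$. The strip is still the standard test of holographic confinement [5].

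Less is known for other contours. Circles have been treated approximately and numerically [6]. For non-planar loops it is customary to approximate the worldsheet by a minimal surface in flat space [7].

For planar loops the same functional occurs in holographic entanglement entropy, and the closest earlier results are found there. In black brane backgrounds, Liu and Mezei [8] developed a matched expansion for spheres and found the leading term for other shapes. The next term is discussed in [9], and the first curvature correction for symmetric regions in [10]. In gapped backgrounds, where the area term is absent, a formal expansion for star-shaped planar contours is given in [11]. We do not claim novelty for the case of the circle.

Here we prove, under the hypotheses of section 2, that a loop $\mathcal C$ dilated by a factor $L$ has the action

$$S=\sigma AL^2-\kappa\ell L-c\oint k_g\,ds-\frac1L\oint\big(c_gk_g^2+c_nk_n^2+c_KK\big)ds+\dots$$

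The area $A$ and the curvatures refer to the least-area disc spanning $\mathcal C$ in flat space. To our knowledge the last two terms have not been determined before for non-planar loops, nor proved for general planar ones. Boundary terms of this kind occur with free coefficients in effective string theory [12, 13]. A similar curvature term arises from boundary layers of the Cahn–Hilliard functional [14].

The lower bounds use calibrations [15], and an extension of the tangent field of the loop like that in [16]. A least-area disc need not be calibrated, however. The new step is to combine a calibration of the boundary layer with a deformation of the worldsheet that depends on the radial coordinate.

Section 2 states the results. Section 3 derives the first three terms and section 4 the $1/L$ term. Section 5 treats the strip, and section 6 applies the results to specific models.

## 2. Classical Wilson loops of arbitrary shape - general results

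Consider the Euclidean metric

$$ds^2=G_{xx}(r)\,dx^2+G_{rr}(r)\,dr^2+G_{TT}(r)\,dx_T^2,\qquad x\in\mathbb R^d,$$

with the string tension absorbed in it. Put $f=G_{xx}$, $g^2=G_{xx}G_{rr}$ and $u=\int_0^r g\,dr$. The point $u=0$ is the minimum of $f$ or the end of space. If the space continues to $u<0$, we assume $f\ge f(0)$ there.

The loop sits at a fixed $x_T$ on the cutoff surface $u=\Lambda\ge1$. Freezing $x_T$ and replacing $u$ by $\max(u,0)$ do not increase the area. A worldsheet is therefore a map $(x,u)$ into $\mathbb R^d\times[0,\Lambda]$, with Nambu–Goto Lagrangian

$$\mathcal L=\sqrt{f^2|P|^2+|Q|^2},\qquad P=\partial_1x\wedge\partial_2x,\qquad Q=\partial_1u\,\partial_2x-\partial_2u\,\partial_1x .$$

Let $\mathcal C\subset\mathbb R^d$ be a smooth Jordan curve of length $\ell$. Subtracting the quark mass as in [3], we define

$$S(L)=\inf\int\mathcal L\;-\;\Lambda\ell L,$$

where the infimum is over all Lipschitz discs spanning $L\mathcal C\times\{\Lambda\}$.

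We assume the following.

1. $f$ is continuous, $f(0)=\sigma>0$, $f>\sigma$ for $u>0$, and $f$ is nondecreasing near $0$.
2. $f(u)\ge f_*(1+u)^{3/2+\delta}$ for some $f_*,\delta>0$.

Condition 1 allows all $k>0$ and $j>-1$, and $f$ need not be monotonic globally. Condition 2 holds in asymptotically AdS spaces. It is no restriction at a fixed cutoff, since $f$ can be changed beyond $\Lambda$. All estimates written with $\lesssim$, $O$ or $o$ depend on $f$ and $\mathcal C$ but are **uniform in $\Lambda$**, so they survive the removal of the cutoff.

Define the functions

$$w=\sqrt{1-\frac{\sigma^2}{f^2}},\qquad p_0=\frac{\sigma}{f^2w},\qquad t_0=\int_u^\Lambda p_0,\qquad \phi=\int_0^u w,\qquad h=\frac{\phi}{fw},\qquad \psi=\int_0^u\frac hf,$$

and the constants

$$\kappa=\int_0^\Lambda(1-w),\qquad c=\int_0^\Lambda wt_0=\sigma\psi(\Lambda),$$

$$c_g=\frac12\int_0^\Lambda\frac{h^2}{w},\qquad c_n=\frac12\int_0^\Lambda h^2w,\qquad c_K=\frac12\int_0^\Lambda wt_0^2=\sigma\int_0^\Lambda\psi p_0 .$$

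The second forms of $c$ and $c_K$ follow from $\sigma\psi'=\phi p_0$ and Fubini's theorem. A semi-infinite string reaches height $u$ at distance $t_0(u)$ from the quark, and its energy in excess of the flat string is $w\,du$. Thus $c$ and $2c_K$ are the first two moments of the excess energy.

Let $A$ be the least area of a disc spanning $\mathcal C$ in $\mathbb R^d$. Let $\mathbf k$ be the curvature vector of $\mathcal C$. For a least-area disc with inward unit conormal $\nu$, the geodesic curvature is $k_g=\mathbf k\cdot\nu$. Since there may be several such discs, we put

$$\Theta=\max_{\text{least-area discs}}\ \oint_{\mathcal C}k_g\,ds .$$

We call $\mathcal C$ *regular* if some maximizing disc has no branch point on its boundary. Every real-analytic Jordan curve is regular, because a least-area disc in $\mathbb R^d$ has no branch points along an analytic boundary [17].

**Theorem 1.** *Under conditions 1 and 2, every regular loop satisfies*

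$$\boxed{S(L)=\sigma AL^2-\kappa\ell L-c\,\Theta+o(1).}$$

*The right side is a lower bound for every smooth loop.*

For the next order we need a further hypothesis on the loop. We say that $\mathcal C\subset\mathbb R^3\subset\mathbb R^d$ is *calibrated* if it bounds a smooth embedded disc $\Sigma$ with the following property. On a closed convex region of $\mathbb R^3$ containing $\Sigma$ there is a smooth divergence-free field $N$, with $|N|\le1$, that equals the unit normal $n$ on $\Sigma$.

Smooth planar loops are calibrated, with $N$ constant. So is every smooth loop that is a graph over a convex plane curve of positive curvature. Such a loop bounds a minimal graph that is smooth up to the boundary [18], and its normal, extended vertically, serves as $N$.

**Theorem 2.** *Assume in addition that $f^2-\sigma^2\gtrsim u^2$ near $u=0$, which for power laws means $k\le2(j+1)$. Let $\mathcal C$ be calibrated, let $k_n=\mathbf k\cdot n$, and let $K$ be the Gauss curvature of $\Sigma$ along $\mathcal C$. Then*

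$$\boxed{S(L)=\sigma AL^2-\kappa\ell L-c\oint_{\mathcal C}k_g\,ds-\frac1L\oint_{\mathcal C}\big(c_gk_g^2+c_nk_n^2+c_KK\big)ds+O\Big(\frac{\log^2L}{L^2}\Big).}$$

For the strip, let $E(L)=\inf\int\sqrt{f^2dx^2+du^2}-2\Lambda$, where the infimum is over curves joining the points $(\pm L/2,\Lambda)$.

**Theorem 3.** *Assume condition 1, that $f\ge f_*(1+u)$, and that $f$ is $C^1$ with $f'>0$ for small $u>0$.*

*(a) If $t_0(0)<\infty$, as for $k<2(j+1)$, then $E=\sigma L-2\kappa$ exactly for large $L$.*

*(b) If $\sqrt{f^2-\sigma^2}=\alpha u\,(1+O(u^\epsilon))$ with $\alpha,\epsilon>0$, as for $k=2(j+1)$, define $a$ by $t_0(u)=\alpha^{-1}\log(a/u)+o(1)$ as $u\to0$. Then*

$$\boxed{E(L)=\sigma L-2\kappa-\frac{2\alpha a^2}{\sigma}\,e^{-\alpha L}\,(1+o(1)).}$$

Part (b) confirms the suspicion, voiced in [3] on the basis of examples, that the factor $(\log L)^\beta$ is absent.

### 2.1 Corollary - the constant term detects non-planarity

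Take a maximizing disc $\Sigma$ of a regular loop, with interior branch points of orders $m_i$. A minimal surface has $K\le0$, so the Gauss–Bonnet theorem gives

$$\Theta=2\pi+\int_\Sigma|K|+2\pi\sum m_i .$$

A minimal surface with $K\equiv0$ is planar. Hence **the constant term is $-2\pi c$ for every planar loop, and is strictly smaller for every regular non-planar loop.** A change of the quark mass subtraction affects only $\kappa$. The ratio of the constant terms of two loops does not depend on the background.

## 3. The area, perimeter and constant terms

We now prove Theorem 1. Put $\rho=(1+u)^{-1-2\delta}$, which is integrable. The function $w$ is nondecreasing on some interval $[0,u_1]$ and is bounded below by a positive constant beyond it. Therefore

$$w(u')\lesssim w(u)\ \ (u'\le u),\qquad h\lesssim \frac uf,\qquad \frac{(1+u)^2}{f^2}\lesssim\rho. \tag{1}$$

### 3.1 A pointwise inequality

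We identify vector fields on $\mathbb R^d$ with one-forms and write $\|\cdot\|$ for the supremum norm.

**Lemma 1.** *Let $\theta$ and $X$ be smooth compactly supported fields with*

$$|\theta|\le1,\qquad |d\theta-\theta\wedge X|\le C_0\sqrt{1-|\theta|^2}, \tag{2}$$

*and let $\varphi_t$ be the flow of $X$. Let $\hat\phi,\hat\psi\ge0$ be $C^1$ functions of $u$ such that $\hat\phi=fv\hat h$, where $v=\hat\phi'$ and $\hat h=f\hat\psi'$. For a worldsheet $(x,u)$ put $y=\varphi_{\hat\psi(u)}(x)$. Then almost everywhere*

$$\sigma|\partial_1y\wedge\partial_2y|+d(\hat\phi\,\theta)(\partial_1,\partial_2)\le\sqrt{\Big(e^{4\hat\psi\|\nabla X\|}\frac{\sigma^2}{f^2}+v^2\Big)\Big(1+\hat h^2(\|X\|^2+C_0^2)\Big)}\ \mathcal L. \tag{3}$$

*Proof.* The bivector $P$ is simple and $P\wedge Q=0$. We can therefore write $fP=p\,e'\wedge e$ and $Q=qe$ with $e,e'$ orthonormal, so that $\mathcal L^2=p^2+q^2$.

A field is invariant under its own flow, so $\partial_iy=D\varphi\,(\partial_ix+\hat\psi'\partial_iu\,X)$. Also $|D\varphi|\le e^{\hat\psi\|\nabla X\|}$. This gives

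$$\sigma|\partial_1y\wedge\partial_2y|\le e^{2\hat\psi\|\nabla X\|}\frac\sigma f\,z_1,\qquad z_1=|pe'+\hat hqX^\perp|,$$

where $X^\perp=X-(X\cdot e)e$.

Put $\mathcal R=d\theta-\theta\wedge X$. The second term of (3) is $v\,\theta\cdot Q+\hat\phi\,d\theta(P)=vz_2$, where

$$z_2=\theta\cdot V+\hat hp\,\mathcal R(e',e),\qquad V=(q-\hat hp\,X\cdot e')\,e+\hat hp\,(X\cdot e)\,e' .$$

By (2) and the Cauchy–Schwarz inequality, $z_2^2\le|V|^2+\hat h^2p^2C_0^2$. The cross terms $\pm2\hat hpq\,X\cdot e'$ in $z_1^2$ and $|V|^2$ cancel, leaving

$$z_1^2+z_2^2\le(p^2+q^2)\big(1+\hat h^2(|X|^2+C_0^2)\big).$$

One more use of Cauchy–Schwarz gives (3). ∎

We construct $\theta$ and $X$ first for the undilated loop $\gamma(s)$. In a tubular neighborhood write $x=\gamma(s)+z$ with $z\perp\gamma'(s)$, and put

$$\tau=\gamma'(s)\cdot dx=(1-\mathbf k\cdot z)\,ds .$$

On $\mathcal C$ we have $d\tau=\tau\wedge\mathbf k$. Let $\theta=\chi\tau$, where $\chi$ is a smooth cutoff that equals $1-|z|^2$ near $\mathcal C$ and satisfies $0\le\chi<1$ off $\mathcal C$. Let $X$ be any smooth compactly supported extension of $\mathbf k$. Then $d\theta-\theta\wedge X$ vanishes on $\mathcal C$, so it is $O(|z|)$ and (2) holds.

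### 3.2 The flat problem

We use these classical facts about a smooth Jordan curve [19]. The infima of the area and of the Dirichlet energy $\frac12\int|\nabla Z|^2$ over spanning discs coincide. They are attained by conformal harmonic maps that are smooth up to the boundary. An energy-minimizing sequence, normalized at three boundary points, has a subsequence that converges strongly in $H^1$ to such a map.

**Lemma 2.** *For the field $X$ just constructed, $A(\varphi_\epsilon\mathcal C)\ge A-\epsilon\,\Theta-o(\epsilon)$ as $\epsilon\downarrow0$.*

*Proof.* For a disc $Z$, let $I(Z)$ be the integral over $Z$ of the tangential divergence of $X$. The integrand is continuous in $(Z,\nabla Z)$ and is $O(|\nabla Z|^2)$, so $I$ is continuous on $H^1$. On a least-area disc the first variation formula gives $I=-\oint k_g\,ds$. In particular, the maximum defining $\Theta$ is attained.

Let $Y_\epsilon$ be a conformal least-area disc for $\varphi_\epsilon\mathcal C$, and put $Z_\epsilon=\varphi_{-\epsilon}\circ Y_\epsilon$. This disc spans $\mathcal C$, so

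$$A(\varphi_\epsilon\mathcal C)=\mathrm{Area}(Z_\epsilon)+\epsilon I(Z_\epsilon)+O(\epsilon^2)\ge A+\epsilon I(Z_\epsilon)+O(\epsilon^2).$$

Since $\varphi_{\pm\epsilon}$ are $(1+O(\epsilon))$-Lipschitz, the energy of $Z_\epsilon$ is $A+O(\epsilon)$. After normalization, every sequence $Z_{\epsilon_i}$ with $\epsilon_i\to0$ has a subsequence converging in $H^1$ to a least-area disc. Hence $\liminf I(Z_\epsilon)\ge-\Theta$. ∎

### 3.3 The lower bound

For the loop $L\mathcal C$ use the fields $\theta(x/L)$ and $X(x/L)/L$. Then $C_0^2$, $\|X\|^2$ and $\|\nabla X\|$ are all $O(L^{-2})$. For a constant $B$ to be fixed, choose

$$v=\sqrt{(w^2-B\rho/L^2)_+},\qquad \hat\phi=\int_0^uv,\qquad \hat h=\frac{\hat\phi}{fv},\qquad\hat\psi=\int_0^u\frac{\hat h}f,$$

with $\hat h=0$ on the initial interval where $v=0$.

For large $L$, the function $v$ is nondecreasing on $[0,u_1]$ and bounded below beyond $u_1$. Hence $\hat h$ is continuous, $\hat h\lesssim u/f$ and $\hat\psi\lesssim1$, with constants independent of $B$. By (1), where $v>0$ the expression under the root in (3) is at most

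$$\big(1-(B-C)\rho/L^2\big)\big(1+C\rho/L^2\big)$$

for a constant $C$. This is at most 1 if $B=2C$. Where $v=0$ the expression equals $\sigma^2/f^2\le1$.

Now integrate (3). The disc $y$ spans $L\varphi_\epsilon\mathcal C$, where $\varphi$ is the undilated flow and $\epsilon=\hat\psi(\Lambda)/L^2$. By Stokes' theorem, every worldsheet satisfies

$$\int\mathcal L\ \ge\ \sigma L^2A(\varphi_\epsilon\mathcal C)+\hat\phi(\Lambda)\,\ell L. \tag{4}$$

It remains to remove the hats. We have

$$0\le L(w-v)\le\min\Big(Lw,\frac{B\rho}{Lw}\Big).$$

This tends to zero pointwise. It is at most $\sqrt B$ on $[0,u_1]$ and is $O(\rho/L)$ beyond $u_1$. Hence $\hat\phi(\Lambda)=\Lambda-\kappa+o(1/L)$. Similarly $\hat\psi'\to\psi'$ pointwise with $\hat\psi'\lesssim\rho$, so $\sigma\hat\psi(\Lambda)=c+o(1)$. Inserting these limits and Lemma 2 in (4) proves the lower bound.

### 3.4 The upper bound

Take a maximizing disc without boundary branch points and dilate it by $L$. For some fixed $r_0>0$ it has a geodesic collar $0\le t\le r_0L$ with metric $dt^2+J^2ds^2$, and

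$$\oint J\,ds=\ell L-\Theta t+O(t^2/L).$$

Put

$$\tilde w=\max(w,D/L),\qquad p=\frac{\sigma}{f^2\tilde w},\qquad t(u)=\int_u^\Lambda p,$$

with the constant $D$ so large that $t(0)\le r_0L$. Lift the parallel curve $t=t(u)$ to height $u$, and leave the rest of the disc at $u=0$. The action of this worldsheet is

$$\sigma AL^2+\int_0^\Lambda F(p)\,\big[\ell L-\Theta t+O(t^2/L)\big]du,\qquad F(p)=\sqrt{1+f^2p^2}-\sigma p. \tag{5}$$

For large $L$ the set where $w<D/L$ is an interval $[0,u_L)$, and $u_L\to0$. Outside it, $F=w$ and $t=t_0$. Inside it, $f-\sigma\le fw^2$ and $f\le2\sigma$ give

$$F\le(f-\sigma)p+\frac1{2fp}\le\frac{2D}L .$$

So $F\le2\tilde w$ everywhere, and (1) gives $Ft\lesssim\int_u^\infty f^{-2}\lesssim\rho$. The same bound holds for $wt_0$. It follows that

$$L\int F=L(\Lambda-\kappa)+O(u_L),\qquad \int Ft=c+O(u_L).$$

Finally $\int Ft^2/L\lesssim\int\rho\,\min(r_0,t_0/L)$, which tends to zero by dominated convergence. Thus (5) matches the lower bound, and Theorem 1 is proved. ∎

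### 3.5 Worldsheets of any genus

In $d=3$, Theorem 1 holds for *every* smooth Jordan curve if discs are replaced by integral currents in the definitions of $S$, $A$ and $\Theta$. Lemma 1 is pointwise and is unchanged. In Lemma 2 one uses Federer–Fleming compactness and Reshetnyak's theorem, by which weak convergence together with convergence of the masses implies convergence of $I$ [20]. The flat minimizers are smooth and embedded up to the boundary [21], so section 3.4 applies.

## 4. The $1/L$ term

We now prove Theorem 2. The added hypothesis gives $w\gtrsim\min(u,1)$, so (1) implies

$$h\lesssim\sqrt\rho\,w,\qquad \psi\lesssim w^2,\qquad 1/f\lesssim\sqrt\rho. \tag{6}$$

The nearest-point projection onto the convex region does not increase $\mathcal L$. We may therefore restrict to worldsheets lying over that region. Comparing fluxes of $N$ shows that $\Sigma$ has least area, so it is minimal.

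In this section all geometric quantities refer to the dilated disc. The curvatures $k_g,k_n=O(1/L)$ and $K=O(1/L^2)$ are boundary values and depend on $s$ only. Extend $\Sigma$ smoothly past its boundary. Use coordinates $(s,t,\zeta)$, where $(s,t)$ are as in section 3.4 and $\zeta$ is the distance along $n$. Then

$$J=1-k_gt-\tfrac12Kt^2+O(|t|^3/L^3). \tag{7}$$

At distance $\zeta$, tangent vectors are multiplied by $1-\zeta\,\mathrm{II}$, where $\mathrm{II}$ is the second fundamental form. On the loop, minimality gives $\mathrm{II}_{ss}=-\mathrm{II}_{tt}=k_n$.

### 4.1 The lower bound

Put $\tilde J=1/|\nabla s|$. It is a smooth function of $(s,t,\zeta)/L$. It equals $J$ at $\zeta=0$, and $\partial_\zeta\tilde J=-k_n$ on the loop. Define $\beta(s,u)$ by $\beta(s,0)=0$ and

$$2w\,\partial_u\beta=k_g^2h^2+k_n^2h^2w^2+2K\psi\sigma^2/f^2. \tag{8}$$

By (6), $|\partial_u\beta|\lesssim\rho w/L^2$. With a constant $B\le L$ to be fixed, let

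$$W=\tilde J\phi+\sigma\psi\,\partial_tJ-\beta-\frac B{L^3}\int_0^u\rho w,$$

$$\chi=(1-\Delta)_+^2,\qquad\Delta=\Big|\frac t{r_0L}\Big|^3+\frac{\zeta^2}L .$$

We take $r_0$ so small that, for large $L$, the coordinates are valid and $\frac12\le\tilde J\le2$ where $\Delta\le1$.

Consider the closed form $\omega=\sigma\,{*N}+d(\chi W\,ds)$. By Stokes' theorem its integral over any worldsheet is

$$\sigma AL^2+\oint\big[\Lambda-\kappa-ck_g-c_gk_g^2-c_nk_n^2-c_KK+O(BL^{-3})\big]ds. \tag{9}$$

It remains to show that $\omega(\partial_1,\partial_2)\le\mathcal L$.

Let $e$ be the unit vector along $\partial_t$, so that $(\tilde J\nabla s,e,n)$ is a positive orthonormal frame. By Cauchy–Schwarz, $\omega(\partial_1,\partial_2)\le\sqrt\Gamma\,\mathcal L$, where

$$\Gamma=\Big|\frac\sigma fN+a_1n+a_2e\Big|^2+a_3^2,$$

$$a_1=-\frac{\partial_e(\chi W)}{f\tilde J},\qquad a_2=\frac{\partial_\zeta(\chi W)}{f\tilde J},\qquad a_3=\frac{\chi\,\partial_uW}{\tilde J}.$$

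Where $\Delta\ge1$ we have $\Gamma\le\sigma^2/f^2\le1$. Where $\Delta<1$ we use the bounds

$$\frac{|t|}L\lesssim\Delta^{1/3},\qquad \frac{|\zeta|}L+|\partial_\zeta\chi|\lesssim\sqrt{\frac\Delta L},\qquad|\partial_t\chi|\lesssim\frac{\Delta^{2/3}}L,\qquad \frac{|W|}f\lesssim\sqrt\rho\,w^2 .$$

The smooth field $N-n$ vanishes for $\zeta=0$, $t\ge0$, so also $|N-n|\lesssim\sqrt{\Delta/L}+\Delta$.

To collect the errors, put $\mathcal E=L^{-3}+L^{-1/2}\Delta^{5/6}$. It dominates every monomial $L^{-i}\Delta^{m}$ with $i\ge\frac12$, $m\ge0$ and $i+3m\ge3$. Write $\tilde k=-\partial_tJ/J=k_g+O(\Delta^{1/3}/L)$. Differentiating $W$ and using (6) and (7), we find

$$\begin{aligned}
a_1&=\chi\big(\tilde khw+K\sigma\psi/f\big)+O(\sqrt\rho\,w^2\mathcal E),\\
a_2&=-\chi k_nhw+O\big(\sqrt\rho\,w^2(\Delta^{1/3}/L+\sqrt{\Delta/L}\,)\big),\\
a_3&=\chi\Big(w-\tilde kh\frac\sigma f-\partial_u\beta-\frac{B\rho w}{L^3\tilde J}\Big)+O(\rho w\,\mathcal E).
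\end{aligned}$$

The constants do not depend on $B$. From $|N|\le1$ and the bound on $N-n$,

$$\Gamma\le\frac{\sigma^2}{f^2}+\frac{2\sigma}fa_1+a_1^2+a_2^2+a_3^2+O(\rho w^2\mathcal E).$$

The terms linear in $\tilde k$ add up to $2\chi(1-\chi)\tilde khw\sigma/f=O(\rho w^2\Delta/L)$, which is within the error. Up to the same error, the terms of second order in the curvatures add up to

$$\chi^2\big(k_g^2h^2+k_n^2h^2w^2+2K\psi\sigma^2/f^2-2w\,\partial_u\beta\big),$$

which vanishes by (8). We are left with

$$\Gamma-1\le w^2\big[-(1-\chi^2)-\chi^2B\rho L^{-3}+C\rho\,\mathcal E\big].$$

Young's inequality gives $C\mathcal E\le\frac12\Delta+C'L^{-3}$, and $\Delta\le1-\chi^2$. Choosing $B=C'$, we obtain for large $L$

$$\Gamma-1\le w^2(1-\chi^2)\big(-\tfrac12+BL^{-3}\big)\le0 .$$

Thus (9) is a lower bound on the action.

### 4.2 The upper bound

Put $u_*=L^{-3}$ and

$$t_1=\int_u^\Lambda\frac h{fw^2},\qquad \zeta_1=\int_u^\Lambda\frac hf,\qquad\lambda=1+\log_+(1/u).$$

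Then $t_0,t_1\lesssim\rho\lambda$ and $\zeta_1\lesssim\rho$. The trial disc has three pieces.

- An annulus, parametrized by $s$ and $u\in[u_*,\Lambda]$, with $t=t_0+k_gt_1$ and $\zeta=k_n\zeta_1$.
- A vertical cylinder from $u_*$ down to $0$. Its action is $O(L^{-2})$.
- At $u=0$, the part of $\Sigma$ inside the curve $t=t(s,u_*)$, displaced normally by $k_n\zeta_1(u_*)$ times a smooth cutoff in $t/L$ that equals 1 near zero.

In the last piece the displacement is $O(1/L)$ and its gradient is $O(1/L^2)$. Since $\Sigma$ is minimal, the displacement changes the area by $O(L^{-2})$. With $p=-\partial_ut=p_0+k_gh/(fw^2)$, the total action is therefore

$$\sigma AL^2+\oint ds\int_{u_*}^\Lambda(\mathcal L-\sigma Jp)\,du+O(L^{-2}).$$

On the annulus $\mathcal L\le|\partial_sx|\sqrt{1+f^2|\partial_ux|^2}$, and

$$|\partial_sx|=J(1-k_n^2\zeta_1)+O(\rho\lambda L^{-3}),$$

$$|\partial_ux|^2=p^2\big(1+2k_n^2\zeta_1+O(\rho\lambda L^{-3})\big)+k_n^2h^2/f^2 .$$

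For all slopes between $p_0$ and $p$ we have $\sqrt{1+f^2p^2}=w^{-1}(1+O(1/L))$. Hence, with $F$ as in (5),

$$\mathcal L-\sigma Jp\le JF(p)+k_n^2\big(\tfrac12h^2w-w\zeta_1\big)+O\Big(\frac{\rho\lambda}{wL^3}\Big). \tag{10}$$

Now $F(p_0)=w$, $F'(p_0)=0$ and $F''(p_0)=f^2w^3$. On the same range of slopes, $|F'''|\le3f^3(1+f^2p^2)^{-2}\lesssim f^3w^4$. Together with (7) this gives

$$JF(p)=w-k_gwt_0+k_g^2\Big(\frac{h^2}{2w}-wt_1\Big)-\frac12Kwt_0^2+O(\rho\lambda^3L^{-3}).$$

By Fubini's theorem, $\int wt_1=2c_g$ and $\int w\zeta_1=2c_n$. Extending the integrals of the main terms down to $u=0$ costs $O(L^{-3})$. The error in (10) integrates to $O(L^{-3}\log^2L)$. After integrating over $s$ we recover (9) up to $O(L^{-2}\log^2L)$. This proves Theorem 2. ∎

## 5. The infinite strip

We now prove Theorem 3. Choose $u_1$ so small that $f'>0$ on $(0,u_1]$ and $f\ge f(u_1)$ beyond it. Wherever $f\ge T$,

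$$\sqrt{f^2dx^2+du^2}\ge T|dx|+\sqrt{1-T^2/f^2}\,|du|. \tag{11}$$

Let $u_0$ be the lowest point of a curve. If $u_0>u_1$, take $T=\max(f(u_1),f_*(1+u_0))$. The energy is then at least

$$TL-2u_0-2T^2\int_{u_0}^\infty f^{-2}\ge T(L-C),$$

which exceeds $\sigma L$ for large $L$. If $u_0\le u_1$, take $T=f(u_0)$. The energy is then at least

$$G(T)=TL-2\int_0^\Lambda\Big(1-\sqrt{(1-T^2/f^2)_+}\Big)du,\qquad G(\sigma)=\sigma L-2\kappa .$$

The minimum of $G$ on $[\sigma,f(u_1)]$ lies at $T=\sigma+O(1/L)$. The derivative $G'(T)$ is $L$ minus the width of the geodesic that turns at $f=T$. If the minimum is interior, this geodesic has width $L$ and saturates (11), so $E=\min G$.

With $Y=\sqrt{f^2-\sigma^2}$ and $q^2=T^2-\sigma^2$, we have

$$G(T)-G(\sigma)=(T-\sigma)L-2H,\qquad H=\int_0^\Lambda\Big(Y-\sqrt{(Y^2-q^2)_+}\Big)\frac{du}f .$$

In case (a), the bracket in $H$ is at most $q^2/Y$, so $H\le q^2t_0(0)/\sigma$. For large $L$ the minimum is at $T=\sigma$. It is attained by two arcs of slope $p_0$ joined by a segment along $u=0$.

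In case (b), split $H$ at $u=\xi q/\alpha$, and let $q\to0$ and then $\xi\to\infty$. The lower part is

$$\frac{q^2}{\alpha\sigma}\Big(\int_0^\xi\big(y-\sqrt{(y^2-1)_+}\big)dy+o(1)\Big)=\frac{q^2}{2\alpha\sigma}\Big(\frac12+\log2\xi+o(1)\Big).$$

The upper part is $\frac{q^2}{2\sigma}t_0(\xi q/\alpha)+O(q^2/\xi^2)$. Adding the two and writing $\eta=T-\sigma$, we get

$$G(T)-G(\sigma)=\eta\Big[L-\frac1\alpha\Big(1+\log\frac{2\alpha^2a^2}{\sigma\eta}\Big)+o(1)\Big]\qquad(\eta\to0).$$

This is negative for sufficiently small $\eta$, so the minimum is interior. Without the $o(1)$ term its value is $-(2\alpha a^2/\sigma)e^{-\alpha L}$. On the range $\eta=O(1/L)$ that term is bounded by a shift of $L$ by $o(1)$, which changes the minimum by a factor $1+o(1)$. ∎

## 6. Applications to various models

In the duals of pure YM theory [2, 4] one has $g=1/w$ in the usual coordinate $U$. Thus $\phi=U-U_T$ and the integrals simplify. The table gives $c$ for $\Lambda\to\infty$. Here and in the formulas below, the coefficients are to be multiplied by the overall factor $1/2\pi$ of the action.

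| Model | Nambu–Goto Lagrangian | $c$ |
|---|---|---|
| Pure YM in 3d | $\sqrt{(U/R)^4+U'^2/(1-U_T^4/U^4)}$ | $R^2\int_1^\infty\frac{y-1}{y^4-1}dy=\frac{\pi-2\log2}{8}R^2$ |
| Pure YM in 4d | $\sqrt{(U/R)^3+U'^2/(1-U_T^3/U^3)}$ | $\sqrt{R^3U_T}\int_1^\infty\frac{y-1}{y^3-1}dy=\frac{\pi}{3\sqrt3}\sqrt{R^3U_T}$ |

The 3d model satisfies the hypotheses of Theorems 1, 2 and 3(b) uniformly in the cutoff. Its $1/L$ coefficients are

$$c_g=\frac{\pi+4\log2}{32}\frac{R^4}{U_T},\qquad c_n=\frac{\log2}{4}\frac{R^4}{U_T},\qquad c_K=\frac{\pi(6\log2-\pi)}{96}\frac{R^4}{U_T}.$$

The correction to its linear potential is $-8U_Te^{-\pi/2}e^{-2U_TL/R^2}$.

In the 4d model $f\sim u^{3/2}$, and $c_g$ and $c_n$ both diverge like $\frac12R^3\log\Lambda$. Theorems 1 and 2 apply there at each fixed cutoff. This example shows that the uniformity in Theorem 2 fails at $\delta=0$.

As a non-planar example take the loop $(r_1e^{i\vartheta},r_2e^{im\vartheta})$ in $\mathbb C^2=\mathbb R^4$, with an integer $m\ge2$. It bounds a holomorphic disc. By Wirtinger's inequality every least-area disc is then holomorphic, so $\nu=i\gamma'(s)$ and

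$$A=\pi(r_1^2+mr_2^2),\qquad\Theta=2\pi\,\frac{r_1^2+m^3r_2^2}{r_1^2+m^2r_2^2}.$$

As $r_2/r_1$ grows, the constant term goes from $-2\pi c$ to $-2\pi mc$.

On a straight part of a loop, $k_g=k_n=0$, and $-K=(\partial_0\partial_1X)^2$ to quadratic order in the transverse displacement $X$. The coefficient $c_K$ is therefore the classical value, for a string ending on a Wilson line, of the leading boundary coupling of [13].

All these results are classical and assume a smooth contour and a vanishing $B$ field. We have not proved the upper bound of Theorem 1 when every maximizing disc has a boundary branch point, nor Theorem 2 for loops that are not calibrated.

## References

[1] J. Maldacena, hep-th/9803002; S.-J. Rey and J.-T. Yee, hep-th/9803001.

[2] E. Witten, hep-th/9803131; A. Brandhuber, N. Itzhaki, J. Sonnenschein and S. Yankielowicz, hep-th/9803263.

[3] Y. Kinar, E. Schreiber and J. Sonnenschein, hep-th/9811192.

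[4] J. Sonnenschein, hep-th/0003032.

[5] U. Kol and J. Sonnenschein, arXiv:1012.5974; F. Aramini, R. Argurio, M. Bertolini, P. Moroni and V. Tatitscheff, arXiv:2604.18702; D. Elander and M. Piai, arXiv:2607.22497.

[6] J. Sonnenschein and A. Loewy, hep-th/9911172; A. Armoni, M. Piai and A. Teimouri, arXiv:1307.7773.

[7] R. Janik and R. Peschanski, hep-th/0003059; M. Giordano and R. Peschanski, arXiv:1105.6013.

[8] H. Liu and M. Mezei, arXiv:1309.6935.

[9] N. Gushterov, A. O'Bannon and R. Rodgers, arXiv:1708.09376; J. Erdmenger and N. Miekley, arXiv:1709.07016.

[10] *Holographic entanglement entropy at large dimensions and temperatures*, arXiv:2612.46603.

[11] I. Klebanov, T. Nishioka, S. Pufu and B. Safdi, arXiv:1204.4160.

[12] M. Baker and R. Steinke, hep-th/0201169.

[13] O. Aharony and M. Field, arXiv:1008.2636.

[14] I. Fonseca, L. Kreutz and G. Leoni, arXiv:2501.10452.

[15] R. Harvey and H. B. Lawson, Acta Math. 148 (1982) 47.

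[16] R. Jerrard and D. Smets, J. Eur. Math. Soc. 17 (2015) 1487.

[17] B. White, Acta Math. 179 (1997) 295, together with R. Gulliver's exclusion of false branch points quoted there.

[18] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 1983.

[19] M. Struwe, *Plateau's Problem and the Calculus of Variations*, Princeton, 1988; S. Hildebrandt, Arch. Rational Mech. Anal. 35 (1969) 47.

[20] H. Federer and W. Fleming, Ann. Math. 72 (1960) 458; Yu. Reshetnyak, Siberian Math. J. 9 (1968) 1039.

[21] R. Hardt and L. Simon, Ann. Math. 110 (1979) 439.
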